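\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calA}{\mathcal A}
\newcommand{\calF}{\mathcal F}
\newcommand{\calH}{\mathcal H}
\newcommand{\calM}{\mathcal M}
\newcommand{\calO}{\mathcal O}
\newcommand{\scrR}{\mathscr R}
\newcommand{\frakm}{\mathfrak m}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hur}{Hur}
\DeclareMathOperator{\rDisc}{rDisc}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\ab}{\mathrm{ab}}

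\title{On the Ranks and Weighted Moments of Class Groups of Abelian Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a finite abelian group and $e$ a primitive idempotent of $\Q_p[\Gamma]$. Liu found an ideal $I_e$ that divides the $e$-part of the class group of a $\Gamma$-extension $K$ in two. Ramification forces $e\Cl(K)/I_e$ to have infinite average rank, while $I_e\cdot e\Cl(K)$ has weighted moments of Cohen--Lenstra type over $\F_q(t)$ as $q\to\infty$. We give short proofs of both results in their original generality. The rank bound, now with an explicit constant, is read off from the Tate cohomology of the local units. The weighted moments follow from one formula for the number of surjections from $\Cl(K)$ onto a given module.
\end{abstract}

\maketitle

\section{Introduction}

The heuristics of Cohen and Lenstra \cite{CL} leave out the $2$-part of the class group of a quadratic field, whose rank grows with the number of ramified primes. Gerth \cite{Gerth} proposed that the heuristics apply again once $\Cl(K)$ is replaced by $2\Cl(K)$. Liu \cite{Liu} identified the ideal that plays the role of $(2)$ for an arbitrary abelian Galois group. She justified this choice by a genus theory for the quotient by the ideal, and by a function field moment theorem for what remains. The purpose of this paper is to give simpler proofs of these two results.

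\subsection{Main results}
\hfill

Fix a nontrivial finite abelian group $\Gamma$, a prime $p$, and a primitive idempotent $e$ of $\Q_p[\Gamma]$. The character $\chi(\gamma):=e\gamma$ takes values in the field $e\Q_p[\Gamma]$, so its image is generated by a root of unity $\zeta$. Thus
\[
R:=e\Z_p[\Gamma]=\Z_p[\zeta]
\]
is the valuation ring of $\Q_p(\zeta)$. Let $\frakm$ be its maximal ideal. For a finitely generated $R$-module $X$, let $\mu(X)$ be the least number of generators, and for $I=\frakm^k$ with $k\geq1$ put $\rk_I X:=\mu(\frakm^{k-1}X)$. For $1\neq\gamma\in\Gamma$, put
\[
\nu_\gamma:=\sum_{j=1}^{|\gamma|}\chi(\gamma)^j,\qquad J_\gamma:=(1-\chi(\gamma),\,\nu_\gamma)\subseteq R.
\]
Liu's ideal $I_e$ is the smallest of the $J_\gamma$. It is nonzero, and it is proper exactly when $p\mid|\Gamma|$.

Let $Q$ be a global field of characteristic not dividing $p|\Gamma|$, and let $S,T$ be finite sets of primes of $Q$. A \emph{$\Gamma$-extension} $K/Q$ is a continuous surjection $G_Q\to\Gamma$. We write $C_S^T(K)$ for the Galois group of the maximal abelian pro-$p$ extension of $K$ that is unramified outside $S$ and completely split above $T$, and we put $eC_S^T(K):=R\otimes_{\Z_p[\Gamma]}C_S^T(K)$. For $Q=\Q$ or $\F_q(t)$ we write $\Cl(K):=C_\emptyset^{\{\infty\}}(K)$, the $p$-part of the class group.

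Let $\scrR_I(K/Q)$ be the set of nonarchimedean primes $v\nmid p$ of $Q$ such that
\begin{itemize}
\item the inertia group at $v$ is generated by some $\gamma\neq1$ with $J_\gamma\subseteq I$, and
\item the decomposition group at $v$ acts trivially on $R/I$.
\end{itemize}

\begin{theorem}[cf.\ {\cite[Theorems 1.1 and 3.5]{Liu}}]\label{thm:A}
Let $I\supseteq I_e$ be a proper ideal of $R$. Let $\Sigma$ be a nonempty finite set of primes of $Q$ containing $T$ and the archimedean primes. Then every $\Gamma$-extension $K/Q$ satisfies
\[
\rk_I eC_S^T(K)\ \geq\ \#\scrR_I(K/Q)-(|\Gamma|+1)(|\Sigma|+1).
\]
\end{theorem}

The family of ramification types counted here is nonempty. Indeed, if $J_\gamma=I_e$, then every $v\nmid p$ whose inertia and decomposition groups both equal $\langle\gamma\rangle$ is counted.

Write $\rDisc K$ for the product of the norms of the nonarchimedean primes ramified in $K/Q$. Write $\calA_n$ for the set of $\Gamma$-extensions of $\F_q(t)$ that split completely at $\infty$ and have $\rDisc K=q^n$.

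\begin{theorem}[{\cite[Theorems 1.2 and 3.8]{Liu}}]\label{thm:B}
\hfill
\begin{enumerate}
\item\label{B1} Let $Q$ be a number field and $I\supseteq I_e$ a proper ideal. Let $\calF$ be a nonempty family of $\Gamma$-extensions of $Q$ defined by local conditions at finitely many primes, and put $\calF(X):=\{K\in\calF:\rDisc K\leq X\}$. Then
\[
\lim_{X\to\infty}\frac{1}{\#\calF(X)}\sum_{K\in\calF(X)}\rk_I eC_S^T(K)=\infty.
\]
In particular, if $p\mid|\Gamma|$, then $\rk_{I_e}e\Cl(K)$ has infinite average over the totally real $\Gamma$-extensions of $\Q$.

\item\label{B2} Suppose $\chi\neq1$. Let $M$ be a finite $R$-module and $r:=\mu(M)$. Put
\[
w(K):=\#\Hom_\Gamma(\Cl(K),(R/I_e)^r)
\]
if one of these homomorphisms is surjective, and $w(K):=0$ otherwise. Then
\[
\lim_{N\to\infty}\ \lim_{\substack{q\to\infty\\ p\nmid q(q-1)\\ \gcd(q,|\Gamma|)=1}}
\frac{\sum_{n\leq N}\sum_{K\in\calA_n}w(K)\,\#\Sur_\Gamma(I_e\cdot e\Cl(K),M)}{\sum_{n\leq N}\sum_{K\in\calA_n}w(K)}=\frac1{|M|}.
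\]
\end{enumerate}
\end{theorem}

As in \cite{Liu}, the iterated limit means that the equality holds with either $\limsup$ or $\liminf$ in place of the inner limit. We do not treat the supplementary Theorems 1.3 and 1.4 of \cite{Liu}, on quadratic extensions at $p=2$ and on the kernel of $\Cl(K)\to\bigoplus_e e\Cl(K)$.

\subsection{Comparison to previous work}

\subsubsection{The rank bound}
The original proof of Theorem~\ref{thm:A} occupies \cite[\S\S4--7]{Liu}. It chooses auxiliary primes to kill a cohomological obstruction, solves embedding problems with restricted ramification, and counts generators and relations in the resulting presentation of a Galois group. Its constant is not explicit.

Koymans and Liu \cite{KL} later compared $e\Cl(K)$ with a Selmer group and applied the Greenberg--Wiles formula. For $Q=\Q$, $\chi\neq1$ and $\Gamma$ a $p$-group with $p$ odd, they obtained an exact rank formula for $100\%$ of the fields. We do not recover that formula. Our Lemma~\ref{lem:local} is a counterpart, for unit groups, of their computation of local conditions in \cite[\S2.1]{KL}.

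Our proof needs no auxiliary primes, embedding problems, presentations or Selmer groups. It takes the Tate cohomology of the sequence relating units, id\`eles and ideal classes. With trivial coefficients this is a classical technique, in the tradition of Chevalley's ambiguous class number formula; see for example \cite{Roquette}. A version of Chevalley's formula for tori, and so with lattice coefficients, is due to Gonz\'alez-Avil\'es \cite{GA}. What we add is that, with coefficients in $R$, the technique detects every $I$-rank in Theorem~\ref{thm:A}.

The passage from Theorem~\ref{thm:A} to Theorem~\ref{thm:B}\eqref{B1}, through a theorem of Wood \cite{Wood}, is the argument of Koymans in the appendix of \cite{Liu}.

\subsubsection{The weighted moment}
Here we keep Liu's strategy and her geometric input, which is the count of components of Hurwitz spaces for an arbitrary finite group in \cite{LWZB}. Lemma~\ref{lem:weight}, Lemma~\ref{lem:classes} and formula \eqref{eq:dictionary} are her Propositions 9.3 and 9.9 and Lemma 10.1. We prove all three, following her use of Burnside's lemma in the second.

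The simplification is in the evaluation of the count. In \cite{Liu} the Hurwitz spaces of a module and of a quotient are compared by matching their abelianizations, Schur coverings and lifting invariants. We observe instead that the relevant reduced Schur multiplier is a $p$-group. Every lattice point in the count then has weight $1$, so no covering has to be constructed and no invariant has to be followed. Apart from a factor $1/|H|$, the resulting main term for a module $H$ involves only the submodule $H[I_e]$, and this gives the theorem.

\subsection{Methods and outline of the paper}
\hfill

Section~\ref{sec:modules} contains two facts about modules over $R$. In Section~\ref{sec:rank} we compute the Tate cohomology of the local units, and show that all but a bounded part of it is a subquotient of $eC_S^T(K)$. This proves Theorems~\ref{thm:A} and \ref{thm:B}\eqref{B1}. Section~\ref{sec:prep} counts conjugacy classes, cocycles and lattice points, and Section~\ref{sec:moment} proves Theorem~\ref{thm:B}\eqref{B2}.

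Beyond textbook material, which includes the Tate--Nakayama theorem, we quote only Theorems~\ref{thm:Wood} and \ref{thm:Hur}. Both are also inputs of the original proof. No result of \cite{Liu} or \cite{KL} is assumed.

\subsection{Notation}
\hfill

An $R$-module is a $\Gamma$-module through $\chi$ unless another action is specified. We write $X[J]$ for the submodule of $X$ killed by an ideal or element $J$. We will often use that
\begin{equation}\label{eq:J}
\begin{cases}
\nu_\gamma=0\ \text{ and }\ J_\gamma=(1-\chi(\gamma)) & \text{if }\chi(\gamma)\neq1,\\
\nu_\gamma=|\gamma|\ \text{ and }\ J_\gamma=(|\gamma|) & \text{if }\chi(\gamma)=1.
\end{cases}
\end{equation}
In both cases $|\gamma|\in J_\gamma$, because $\nu_\gamma\equiv|\gamma|$ modulo $1-\chi(\gamma)$. The ideal $J_\gamma$ depends only on $\langle\gamma\rangle$.

\section{Properties of $e\Z_p[\Gamma]$-modules}\label{sec:modules}

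\begin{lemma}\label{lem:rank}
Let $I=\frakm^k$ with $k\geq1$, and let $0\to X'\to X\to X''\to0$ be an exact sequence of finitely generated $R$-modules. Then
\[
0\leq\rk_IX-\rk_IX'\leq\mu(X'')\qquad\text{and}\qquad 0\leq\rk_IX-\rk_IX''\leq\mu(X').
\]
\end{lemma}

\begin{proof}
Over a discrete valuation ring, $\mu$ is subadditive in exact sequences and does not increase on passing to a submodule or a quotient. Let $a$ generate $\frakm^{k-1}$. The cokernel of the injection $aX'\to aX$ is a quotient of $X''$, and the kernel of the surjection $aX\to aX''$ lies in $X'$.
\end{proof}

\begin{lemma}\label{lem:weight}
Let $0\neq a\in R$ and $H=\bigoplus_{i=1}^rR/a\frakm^{n_i}$ with all $n_i\geq1$. For every finite $R$-module $X$,
\[
\#\Sur_R(X,H)=\#\Hom_R(X,H[a])\cdot\#\Sur_R(aX,aH).
\]
\end{lemma}

\begin{proof}
Restriction $\Hom_R(X,H)\to\Hom_R(aX,aH)$ has kernel $\Hom_R(X,H[a])$. To see that it is onto, we may assume that $X=Rx$ and $ax\neq0$. Then $\operatorname{Ann}(x)=a\operatorname{Ann}(ax)$, so a map $f:aX\to aH$ extends by sending $x$ to any $h$ with $ah=f(ax)$.

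Finally, $\varphi:X\to H$ restricts to a surjection $aX\to aH$ if and only if $\varphi(X)+H[a]=H$. Since $H[a]\subseteq\frakm H$, this holds if and only if $\varphi$ is surjective, by Nakayama's lemma.
\end{proof}

\section{Proof of Theorems~\ref{thm:A} and \ref{thm:B}\eqref{B1}}\label{sec:rank}

Let $\Lambda$ be the module $R$ on which $\gamma$ acts by $\chi(\gamma)^{-1}$. For a $\Gamma$-module $A$, consider the Tate cohomology groups
\[
\calH^i(A):=\hat H^i(\Gamma,\Lambda\otimes_\Z A),
\]
with the diagonal action. They are $R$-modules. Since $\Lambda$ is flat over $\Z$, a short exact sequence of $\Gamma$-modules gives a long exact sequence of the $\calH^i$. By definition $\hat H^{-1}$ is a subgroup of the coinvariants, so
\begin{equation}\label{eq:sub}
\calH^{-1}(A)\subseteq(\Lambda\otimes_\Z A)_\Gamma=R\otimes_{\Z[\Gamma]}A.
\end{equation}

\subsection{Cohomology of local units}
\hfill

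For a nonarchimedean prime $v$ of $Q$, put $U_v:=\prod_{w\mid v}\calO_w^\times$, where $\calO_w$ is the valuation ring of the completion $K_w$.

\begin{lemma}\label{lem:local}
If $v\in\scrR_I(K/Q)$, then $\calH^0(U_v)\simeq R/J$ for an ideal $J\subseteq I$.
\end{lemma}

\begin{proof}
Let $D$ and $\langle\gamma\rangle$ be the decomposition and inertia groups at $v$. Let $\phi\in D$ be a Frobenius element, and put $f:=[D:\langle\gamma\rangle]$. Fix $w\mid v$, with residue field $k_w$. By Shapiro's lemma, $\calH^0(U_v)=\hat H^0(D,\Lambda\otimes\calO_w^\times)$.

Since $v\nmid p$, the prime $p$ acts invertibly on the principal units of $K_w$. All other primes act invertibly on $\Lambda$. So the principal units contribute no cohomology, and
\[
\calH^0(U_v)=\hat H^0(D,B),\qquad B:=\Lambda\otimes k_w^\times\simeq R/(\Nm(v)^f-1).
\]
On $B$, the element $\gamma$ acts by $\chi(\gamma)^{-1}$ and $\phi$ acts by $u:=\chi(\phi)^{-1}\Nm(v)$. The norm of $D$ therefore acts by $\nu_\gamma s$, where $s:=1+u+\dots+u^{f-1}$.

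Put $J:=J_\gamma+(u-1)$. Because $D$ is abelian, the order of the tame inertia group divides $\Nm(v)-1$. Hence $\Nm(v)-1\in|\gamma|R\subseteq J_\gamma$. It follows that $J=J_\gamma+(1-\chi(\phi))\subseteq I$, and that $\Nm(v)^f-1\in J$.

If $\chi(\gamma)\neq1$, the norm is zero by \eqref{eq:J}, and $\hat H^0(D,B)=B^D=B[J]\simeq R/J$.

If $\chi(\gamma)=1$, then $\chi(\phi)^f=1$, so $\Nm(v)^f-1=u^f-1=(u-1)s$. Thus $B^D=B[u-1]=sB\simeq R/(u-1)$, and the image of the norm is $|\gamma|sB$. The quotient is again $R/J$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
\hfill

Let $E$ be the group of $\Sigma$-units of $K$, let $\Cl_\Sigma$ be its $\Sigma$-class group, and let $\mathbf C$ be its id\`ele class group. By class field theory $C_S^T(K)$ surjects onto $\Z_p\otimes\Cl_\Sigma$. So by \eqref{eq:sub}, $\calH^{-1}(\Cl_\Sigma)$ is a subquotient of $eC_S^T(K)$.

Put $U:=\prod_{v\notin\Sigma}U_v\times\prod_{v\in\Sigma}\prod_{w\mid v}K_w^\times$. The exact sequence
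\[
1\longrightarrow E\longrightarrow U\longrightarrow\mathbf C\longrightarrow\Cl_\Sigma\longrightarrow1
\]
gives exact sequences
\[
\calH^0(E)\to\calH^0(U)\xrightarrow{\ \alpha\ }\calH^0(U/E),\qquad
\calH^{-1}(\Cl_\Sigma)\to\calH^0(U/E)\xrightarrow{\ \beta\ }\calH^0(\mathbf C).
\]

The modules $\calH^0(E)$ and $\calH^0(\mathbf C)$ have boundedly many generators. By the unit theorem, the abelian group $E$ is generated by $|\Gamma||\Sigma|$ elements, so $\mu(\calH^0(E))\leq|\Gamma||\Sigma|$. The Tate--Nakayama theorem \cite[Chapter IX, \S8]{Serre} says that, for any torsion-free $\Gamma$-module $\Lambda$, cup product with the fundamental class is an isomorphism $\hat H^{i}(\Gamma,\Lambda)\to\hat H^{i+2}(\Gamma,\Lambda\otimes\mathbf C)$. It is natural in $\Lambda$, hence $R$-linear in our case. So $\calH^0(\mathbf C)\simeq H_1(\Gamma,\Lambda)$ is a subquotient of the module $R^{|\Gamma|}$ of $1$-chains, and $\mu(\calH^0(\mathbf C))\leq|\Gamma|$.

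Now let $Y:=\bigoplus_v\calH^0(U_v)$, where $v$ runs over $\scrR_I(K/Q)\setminus\Sigma$. This is a direct summand of $\calH^0(U)$, and $\rk_IY\geq\#\scrR_I(K/Q)-|\Sigma|$ by Lemma~\ref{lem:local}. The module $\alpha(Y)\cap\ker\beta$ is a subquotient of $\calH^{-1}(\Cl_\Sigma)$, hence of $eC_S^T(K)$. Lemma~\ref{lem:rank} gives
\[
\rk_IeC_S^T(K)\ \geq\ \rk_I(\alpha(Y)\cap\ker\beta)\ \geq\ \rk_I\alpha(Y)-|\Gamma|\ \geq\ \rk_IY-|\Gamma||\Sigma|-|\Gamma|,
\]
and the theorem follows. \qed

\subsection{Proof of Theorem~\ref{thm:B}\eqref{B1}}
\hfill

We use the following case of Wood's theorem on local probabilities, for the fair counting function $\rDisc$.

\begin{theorem}[{\cite[Theorem 2.1]{Wood}}]\label{thm:Wood}
Let $\calF$ be as in Theorem~\ref{thm:B}\eqref{B1}. For all but finitely many primes $v$, the restriction $G_{Q_v}\to\Gamma$ of a uniformly random element of $\calF(X)$ has a limiting distribution on $\Hom(G_{Q_v},\Gamma)$ as $X\to\infty$. The probability of a homomorphism is proportional to $1$ if it is unramified, and to $1/\Nm(v)$ if it is ramified.
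\end{theorem}

Choose $\gamma$ with $J_\gamma=I_e$. Suppose $\Nm(v)\equiv1\bmod|\Gamma|$. By local class field theory there are $|\Gamma|^2$ homomorphisms $G_{Q_v}\to\Gamma$, and one of them has both its image and its inertia group equal to $\langle\gamma\rangle$. So for all but finitely many such $v$, the limiting probability that $v\in\scrR_I(K/Q)$ is at least $|\Gamma|^{-2}\Nm(v)^{-1}$.

The sum of these bounds diverges, by the Chebotarev density theorem. Each of its finite partial sums is a lower bound for the $\liminf$ of the average of $\#\scrR_I(K/Q)$. This average therefore tends to infinity, and we conclude by Theorem~\ref{thm:A}. \qed

\section{Preparation for the moment computation}\label{sec:prep}

From now on $\chi\neq1$, and $q$ satisfies $\gcd(q,p|\Gamma|)=1$ and $p\nmid q-1$. Fix $\sigma\in\Gamma$ with $\chi(\sigma)=\zeta$, so that $\Gamma=\langle\sigma\rangle\ker\chi$. Let $H$ be a finite $R$-module. Then $H^\Gamma=H[1-\zeta]=H[J_\sigma]$. For $1\ne\gamma\in\Gamma$, put
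\[
d_\gamma(H):=\text{the number of $\Gamma$-orbits on }H[J_\gamma].
\]
Implied constants may depend on $\Gamma$ and $H$, but never on $q$.

\subsection{Extensions of $\Gamma$ by $H$}
\hfill

Let $1\to H\to G\to\Gamma\to1$ be an extension inducing the given action on $H$. For $\gamma\neq1$, let $c_\gamma\subseteq G$ be the set of lifts of $\gamma$ of order $|\gamma|$.

\begin{lemma}\label{lem:classes}
The set $c_\gamma$ consists of at most $d_\gamma(H)$ conjugacy classes of $G$. Equality holds for all $\gamma\neq1$ if and only if the extension splits.
\end{lemma}

\begin{proof}
For $g\in c_\gamma$ and $h\in H$ we have $(hg)^{|\gamma|}=\nu_\gamma h$ and $hgh^{-1}=((1-\chi(\gamma))h)\,g$. So the set $X_\gamma$ of $H$-conjugacy classes in $c_\gamma$ is either empty or a torsor under
\[
P_\gamma:=H[\nu_\gamma]/(1-\chi(\gamma))H.
\]
By \eqref{eq:J}, $P_\gamma$ is $H/J_\gamma H$ or $H[J_\gamma]$, and these two $R$-modules are isomorphic.

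The group $\Gamma$ acts on $X_\gamma$ by conjugation, compatibly with its action on $P_\gamma$. An element $\tau\in\Gamma$ thus has either no fixed point on $X_\gamma$, or as many as it has on $P_\gamma$. Burnside's lemma gives the inequality, with equality if and only if every $\tau$ has a fixed point on $X_\gamma$. If $G=H\rtimes\Gamma$, the class of $\gamma$ itself is such a fixed point.

Conversely, suppose equality holds for all $\gamma$. An element of $\ker\chi$ acts on $X_\gamma$ as a translation with a fixed point, hence trivially. So a fixed point of $\sigma$ is fixed by all of $\Gamma$. Let $g_\gamma\in c_\gamma$ represent it. Every conjugate of $g_\gamma$ is an $H$-conjugate, so the centralizer of $g_\gamma$ surjects onto $\Gamma$. If $\chi(\gamma)=1$, this centralizer also contains $H$, and $g_\gamma$ is central in $G$.

Let $Z$ be the centralizer of $g_\sigma$. It is generated by $g_\sigma$, the central subgroup $Z\cap H=H^\Gamma$, and the central elements $g_\gamma$ with $\chi(\gamma)=1$. Hence $Z$ is abelian. Each $\gamma\neq1$ has a lift of order $|\gamma|$ in $Z$: take $g_\gamma$ if $\chi(\gamma)=1$, and any lift otherwise, since then $\nu_\gamma=0$ and $c_\gamma=Hg_\gamma$. Lifting a basis of $\Gamma$ in this way splits the extension.
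\end{proof}

\begin{lemma}\label{lem:Z1}
The group of $1$-cocycles has order $|Z^1(\Gamma,H)|=|H|\cdot\#\Hom(\Gamma/\langle\sigma\rangle,H[J_\sigma])$.
\end{lemma}

\begin{proof}
Evaluation at $\sigma$ maps $Z^1(\Gamma,H)$ onto $H$, because $\gamma\mapsto\frac{1-\chi(\gamma)}{1-\zeta}h$ is a cocycle for each $h\in H$. If a cocycle $z$ has $z(\sigma)=0$, then $z(\gamma)=z(\gamma\sigma)=z(\sigma\gamma)=\zeta z(\gamma)$. So the kernel consists of the homomorphisms $\Gamma\to H^\Gamma=H[J_\sigma]$ that kill $\sigma$.
\end{proof}

\begin{remark}
The proof of \cite[Proposition 10.3]{Liu} uses a basis of $\Gamma$ with all but one member in $\ker\chi$. Such a basis need not exist, as $\Gamma=\Z/p\Z\times\Z/p^3\Z$ with $\chi(x,y)=\zeta_{p^2}^{\,px+y}$ shows. The two lemmas above do not require one.
\end{remark}

\subsection{Lattice points}
\hfill

Let $\Omega$ be the set of orbits of $\gamma\mapsto\gamma^q$ on $\Gamma\setminus\{1\}$. For $O\in\Omega$, let $\gamma_O$ be the product of the elements of $O$, and let $d_O(H)$ be the common value of $d_\gamma(H)$ for $\gamma\in O$. Put $d(H):=\sum_{O}d_O(H)$. Define $b_H(n)$ to be the number of tuples of nonnegative integers $m_{O,i}$, indexed by $O\in\Omega$ and $1\leq i\leq d_O(H)$, such that
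\begin{equation}\label{eq:lattice}
\sum_{O,i}|O|\,m_{O,i}=n\qquad\text{and}\qquad\prod_{O,i}\gamma_O^{\,m_{O,i}}=1.
\end{equation}
These conditions involve only the sums $\sum_im_{O,i}$, so their solvability does not depend on $H$. Call $n$ \emph{admissible} (for $q$) if they are solvable. Put $\ell:=|\Gamma|\cdot|\Gamma|!$.

\begin{lemma}\label{lem:lattice}
Every positive multiple of $\ell$ is admissible. If $n\geq1$ is admissible, then $b_H(n)\asymp n^{d(H)-1}$. If $n$ is not admissible, then $\calA_n$ is empty.
\end{lemma}

\begin{proof}
Changing $m_{O,i}$ by $\ell/|O|$ changes the sum in \eqref{eq:lattice} by $\ell$ and preserves the product. This proves the first claim.

Write $d=d(H)$. Clearly $b_H(n)\leq(n+1)^{d-1}$. Given one solution, reduce each $m_{O,i}$ modulo $\ell/|O|$. The sum drops by $k\ell$ for an integer $k\geq0$ with $k>n/\ell-d$. Restoring these $k$ steps to arbitrary coordinates gives $\binom{k+d-1}{d-1}\gg n^{d-1}$ solutions.

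Finally, $K\in\calA_n$ defines a tame abelian cover of $\mathbb P^1$ over $\overline{\F}_q$ with $n$ branch points. A compatible choice of roots of unity gives an inertia generator in $\Gamma\setminus\{1\}$ at each of them, and these generators have product $1$. Since the cover and its $\Gamma$-action are defined over $\F_q$, the elements $\gamma$ and $\gamma^q$ occur equally often. Their multiplicities solve \eqref{eq:lattice} for $H=0$.
\end{proof}

\section{Proof of the weighted moment theorem}\label{sec:moment}

\subsection{Points on Hurwitz spaces}
\hfill

We first state the geometric input. Let $G$ be any finite group of order prime to $q$. Let $c\subseteq G\setminus\{1\}$ be closed under conjugation and under powers prime to $|G|$. The $\F_q$-points of the Hurwitz scheme $\Hur^n_{G,c}$ of \cite[\S11]{LWZB} correspond to the continuous surjections $G_{\F_q(t)}\to G$ such that $\infty$ splits completely, the ramified primes have total degree $n$, and each nontrivial inertia group is generated by an element of $c$. There are none unless $c$ generates $G$, since $\F_q(t)$ has no nontrivial unramified extension that is split at $\infty$.

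Let $c/G$ be the set of conjugacy classes in $c$, and let $\delta$ be the number of orbits of $x\mapsto x^q$ on it. Let $\calM$ be the set of functions $m:c/G\to\Z_{\geq0}$ that are constant on these orbits and satisfy
\[
\sum_xm(x)=n\qquad\text{and}\qquad\prod_xx^{m(x)}=1\ \text{ in }G^{\ab}.
\]
Commuting elements $x,y\in G$ give a homomorphism $\Z^2\to G$, and so a class $\langle x,y\rangle\in H_2(G,\Z)$. Let $H_2(G,c)$ be the quotient of $H_2(G,\Z)$ by the classes $\langle x,y\rangle$ with $x\in c$.

\begin{theorem}[Liu--Wood--Zureick-Brown]\label{thm:Hur}
If $c$ generates $G$ and $n\geq1$, there are elements $W(m)\in H_2(G,c)$, depending also on $q$, such that
\[
\frac{\#\Hur^n_{G,c}(\F_q)}{q^n}=\sum_{m\in\calM}\#\{y\in H_2(G,c):y^{q-1}=W(m)\}+O_G(n^{\delta-2})+O_{G,n}(q^{-1/2}).
\]
\end{theorem}

This is the count of Frobenius-fixed components in \cite[Proposition 12.7]{LWZB}, combined with the Lang--Weil estimate. We will need no information about $W(m)$.

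\begin{proposition}\label{prop:count}
For every finite $R$-module $H$ and every $n\geq1$,
\[
\frac1{q^n}\sum_{K\in\calA_n}\#\Sur_\Gamma(\Cl(K),H)=\frac{b_H(n)}{|Z^1(\Gamma,H)|}+O(n^{d(H)-2})+O_n(q^{-1/2}).
\]
\end{proposition}

\begin{proof}
Choose an extension $G$ in each class of $H^2(\Gamma,H)$, and put $c:=\bigcup_{\gamma\neq1}c_\gamma$. By class field theory, an element of $\Sur_\Gamma(\Cl(K),H)$ amounts to an unramified extension $L/K$, split above $\infty$ and Galois over $\F_q(t)$, with an equivariant isomorphism $\Gal(L/K)\simeq H$. The group $\Gal(L/\F_q(t))$ is then equivalent, as an extension of $\Gamma$ by $H$, to exactly one of the chosen $G$, and in $|Z^1(\Gamma,H)|$ ways. A nontrivial cyclic subgroup of $G$ meets $H$ trivially if and only if it is generated by an element of $c$. So the condition that $L/K$ be unramified is exactly the inertia condition defining $\Hur^n_{G,c}$, and
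\begin{equation}\label{eq:dictionary}
\sum_{K\in\calA_n}\#\Sur_\Gamma(\Cl(K),H)=\frac1{|Z^1(\Gamma,H)|}\sum_G\#\Hur^n_{G,c}(\F_q).
\end{equation}

The $q$th power map is a bijection $c_\gamma\to c_{\gamma^q}$ that commutes with conjugation. If $\gamma^{q^j}=\gamma$, then $g^{q^j}=g$ for all $g\in c_\gamma$. So each orbit on $c/G$ maps bijectively to some $O\in\Omega$, and the number of orbits above $O$ is $\#(c_\gamma/G)$ for any $\gamma\in O$.

If $G$ is not split, Lemma~\ref{lem:classes} gives $\delta\leq d(H)-1$. When $c$ generates $G$ we have $\#\calM\leq(n+1)^{\delta-1}$, so by Theorem~\ref{thm:Hur} such a $G$ contributes only to the error terms.

Now let $G=H\rtimes\Gamma$. The set $c$ contains $\Gamma\setminus\{1\}$ and $H\sigma$, so it generates $G$. We evaluate the main term of Theorem~\ref{thm:Hur}.

Since $[G:\Gamma]=|H|$, the transfer shows that $|H|\cdot H_2(G,\Z)$ lies in the image of $H_2(\Gamma,\Z)=\wedge^2\Gamma$. That image is generated by classes $\langle x,y\rangle$ with $x,y\in\Gamma\setminus\{1\}\subseteq c$. Hence $H_2(G,c)$ is a $p$-group. As $p\nmid q-1$, each equation $y^{q-1}=W(m)$ has exactly one solution, and the main term is $\#\calM$.

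By Lemma~\ref{lem:classes} there are $d_O(H)$ orbits above $O$. So $\delta=d(H)$, and a function $m$ that is constant on orbits is a tuple $(m_{O,i})$. For such a function, the element $g=\prod_xx^{m(x)}\in G^{\ab}$ satisfies $g^q=g$. The kernel of $G^{\ab}\to\Gamma$ is a $p$-group and $p\nmid q-1$, so $g$ is trivial if and only if its image in $\Gamma$ is. Thus $\calM$ is the set of solutions of \eqref{eq:lattice}, and $\#\calM=b_H(n)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}\eqref{B2}}
\hfill

Let $N$ be large, and let $q$ be large in terms of $N$. Write $\varepsilon$ for any quantity of the form $O(1/N)+O_N(q^{-1/2})$. For a finite $R$-module $H$, put
\[
A(H):=\sum_{j\leq N}\sum_{K\in\calA_j}\#\Sur_\Gamma(\Cl(K),H).
\]
Let $n$ be the largest admissible integer that is at most $N$. It does not depend on $H$, and $n>N-\ell$. By Lemma~\ref{lem:lattice} and Proposition~\ref{prop:count}, the terms with $j>n$ vanish, those with $j<n$ contribute $O_N(q^{n-1})$, and
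\begin{equation}\label{eq:A}
A(H)=\frac{b_H(n)\,q^n}{|Z^1(\Gamma,H)|}\,(1+\varepsilon)\ \asymp\ n^{d(H)-1}q^n.
\end{equation}

Write $I_e=(a)$ and $M\simeq\bigoplus_{i=1}^rR/\frakm^{n_i}$ with $n_i\geq1$. Take
\[
H:=\bigoplus_{i=1}^rR/a\frakm^{n_i}\qquad\text{and}\qquad H_0:=H[a].
\]
Then $aH\simeq M$, $H_0\simeq H/aH\simeq(R/I_e)^r$, and $|H|=|M||H_0|$. We have
\[
w(K)\,\#\Sur_\Gamma(I_e\cdot e\Cl(K),M)=\#\Sur_\Gamma(\Cl(K),H).
\]
Indeed, both sides vanish if $\Cl(K)$ has no equivariant surjection onto $H/aH$, and otherwise this is Lemma~\ref{lem:weight} for $X=e\Cl(K)$. So the numerator in the theorem is $A(H)$.

For the denominator, note that $w(K)$ lies between $\#\Sur_\Gamma(\Cl(K),H_0)$ and $\#\Hom_\Gamma(\Cl(K),H_0)$. Sorting homomorphisms by their image, we get
\[
A(H_0)\ \leq\ \sum_{j\leq N}\sum_{K\in\calA_j}w(K)\ \leq\ A(H_0)+\sum_{H'\subsetneq H_0}A(H').
\]
A proper submodule $H'$ has $d_\gamma(H')\leq d_\gamma(H_0)$ for all $\gamma$, with strict inequality when $J_\gamma=I_e$. Hence $d(H')<d(H_0)$, and by \eqref{eq:A} the denominator is $A(H_0)(1+\varepsilon)$.

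Finally, $I_e\subseteq J_\gamma$ gives $H[J_\gamma]=H_0[J_\gamma]$ for every $\gamma\neq1$. Therefore $b_H(n)=b_{H_0}(n)$, and Lemma~\ref{lem:Z1} gives $|Z^1(\Gamma,H)|=|M|\cdot|Z^1(\Gamma,H_0)|$. By \eqref{eq:A}, the ratio in the theorem is
\[
\frac{A(H)}{A(H_0)(1+\varepsilon)}=\frac1{|M|}+O(1/N)+O_N(q^{-1/2}).
\]
Letting $q\to\infty$ and then $N\to\infty$ finishes the proof. \qed

\end{document}
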